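\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\tp}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\declaretheorem[name=Theorem]{theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{convention}[proposition]{Convention}
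\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Recognizing irreducible integer-valued polynomials]{Recognizing irreducible and absolutely irreducible integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible element of a domain is \emph{absolutely irreducible} if none of its powers has a second factorization. We determine how difficult it is to recognize either kind of element in the ring $\Int(\Z)$ of integer-valued polynomials.

We characterize the absolutely irreducible elements of $\Int(D)$ for every Krull domain $D$, and deduce that absolute irreducibility in $\Int(\Z)$ can be decided in polynomial time. In contrast, irreducibility in $\Int(\Z)$ is coNP-complete, even for products of distinct monic linear polynomials divided by a square-free integer. Deciding whether a polynomial is a product of two irreducibles is $\Sigma_2^p$-complete.

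Finally, we consider the least $S$ such that, for irreducible $F$ of degree at most $d$, unique factorization of $F^S$ implies absolute irreducibility. Over $\Z$, and over the ring of integers of any number field, we show that $S=d^{(1/4+o(1))d}$. The constant $1/4$ is a special case of a formula in terms of the density of the primes of $D$.
\end{abstract}

\maketitle

\section{Introduction}

For a domain $D$ with quotient field $K$, let
\[
  \Int(D)=\{F\in K[x]\mid F(D)\subseteq D\}.
\]
Factorization in these rings is very far from unique. Frisch~\cite{Fr13} showed that every non-empty finite set of integers greater than $1$ is the set of lengths of an element of $\Int(\Z)$; see~\cite{FW,FNR19} for other base rings. Two basic problems underlie all such investigations: to recognize the irreducible elements, and to recognize among them the \emph{absolutely irreducible} ones, all of whose powers factor uniquely.

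Irreducibility criteria for integer-valued polynomials have been given by Chapman and McClain~\cite{CM}, Antoniou, Nakato and Rissner~\cite{ANR}, and Prasad~\cite{Pr}. Peruginelli~\cite{Pe} gave a factorization algorithm for square-free denominators. In general, these methods have to examine exponentially many ways of grouping the factors of the numerator. In $\Q[x]$, on the other hand, one can factor in polynomial time by the algorithm of Lenstra, Lenstra and Lov\'asz~\cite{LLL}.

Absolute irreducibility looks harder, since it involves infinitely many powers. Nakato~\cite{Na} constructed irreducible elements of $\Int(\Z)$ which are not absolutely irreducible. Frisch and Nakato~\cite{FN} characterized absolute irreducibility over principal ideal domains when the denominator is square-free. Rissner and Windisch~\cite{RW} proved that the binomial polynomials are absolutely irreducible, by computing the rank of a matrix of differences of valuations. Over discrete valuation domains, the split case was settled by Frisch, Nakato and Rissner~\cite{FNR22}, and the general case by Hiebler, Nakato and Rissner~\cite{HNR} by means of their \emph{fixed divisor kernel}. The local criterion does not decide the question over $\Z$, because a polynomial can be absolutely irreducible in $\Int(\Z)$ without being so in any $\Int(\Z_{(p)})$ (Example~\ref{ex:binom}).

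A related question is how high a power of an irreducible $F$ has to be examined. For square-free denominators, the third power suffices~\cite{FN}. For a denominator $p^n$ over a discrete valuation domain with $q$ residue classes, the exponent $2(n+1)n^{q^{\lceil n/2\rceil}}$ suffices~\cite{HNR}. Nakato and Rissner~\cite{NR} showed that no constant exponent suffices over $\Z$.

In this paper, we answer these three questions. We characterize absolute irreducibility over all Krull domains and obtain a polynomial-time test in $\Int(\Z)$. We show that irreducibility in $\Int(\Z)$ is coNP-complete, so that, unless $\mathrm{P}=\mathrm{NP}$, the stronger property is the easier one to recognize. We then determine the growth of the necessary exponent in terms of the degree. The hardness result concerns the ordinary dense representation of polynomials. It is thus of a different nature from the recent hardness result for sparse polynomials in $\Z[x]$ by Cao, Gao, Huang and Nie~\cite{CGHN}.

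Several ideas come from earlier work. Our criterion combines the fixed divisor kernel of~\cite{HNR} with the differences of valuations used in~\cite{RW}. Prescribing roots by congruences, and replacing polynomials by Eisenstein approximations, are techniques from~\cite{Fr13,FNR19}. Recognizing minimal solutions of linear Diophantine systems is known to be coNP-complete, see~\cite{DHJ}; we give the reductions we need in full. Our lower bound for the exponent uses the ill-conditioned matrices of Alon and V\~u~\cite{AV}, which build on a construction of H\aa stad.

\section{Results}

Let $D$ be a Krull domain which is not a field. By a \emph{prime} of $D$ we mean a height-one prime ideal $P$. We write $\val_P$ for its normalized valuation and call $\norm{P}=|D/P|$ its \emph{norm}. Let $F=c\prod_{g\in\cP}g^{m_g}$ be a non-zero non-unit of $\Int(D)$, factored in $K[x]$.

An element $a\in D$ is a \emph{$P$-witness} of $F$ if $F(a)\notin P$. Let $\cT(F)$ be the finite set of primes without a witness. The \emph{fixed divisor lattice} $\Lambda(F)$ consists of those $\tp k\in\Z^{\cP}$ for which, for each $P$, the number $\val_P(\prod_g g(a)^{k_g})$ is the same at all $P$-witnesses $a$. These valuations define a homomorphism $\kappa_F\colon\Lambda(F)\oplus\Z^{\cT(F)}\to\Cl(D)$ to the divisor class group (Definition~\ref{def:lattice}). In Section~\ref{sec:lattice} we prove the following criterion.

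\begin{restatable}{theorem}{thmcriterion}\label{thm:criterion}
Let $D$ be a Krull domain and $F=c\prod_{g\in\cP}g^{m_g}$ a non-zero non-unit of $\Int(D)$. Then $F$ is absolutely irreducible if and only if $\ker(\kappa_F)$ is generated by $\bigl(\tp m,(\val_P(c))_{P\in\cT(F)}\bigr)$.

If $\Cl(D)$ is a torsion group and $F$ is non-constant, this holds if and only if $\cT(F)=\emptyset$, the lattice $\Lambda(F)$ has rank one, and $F$ is not of the form $uG^j$ with $u\in D^\times$, $G\in K[x]$ and $j\ge2$.
\end{restatable}

For algorithmic statements, a polynomial is given by the list of all its coefficients in binary. In Section~\ref{sec:algorithm} we show that the criterion can be evaluated efficiently. Moreover, a suitable power of $F$ can be factored efficiently.

\begin{restatable}{theorem}{thmalgorithm}\label{thm:algorithm}
There are deterministic polynomial-time algorithms for the following tasks.
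\begin{enumerate}
\item Given $F\in\Int(\Z)$, decide whether $F$ is absolutely irreducible.
\item Given a non-constant $F\in\Int(\Z)$ whose values have no common prime divisor, find $N,e_1,\dots,e_r\in\N$ and absolutely irreducible $G_1,\dots,G_r$ with $r\le\deg F$ and $F^N=\pm G_1^{e_1}\cdots G_r^{e_r}$. The $G_i$ are returned as products of powers of polynomials and prime numbers, with exponents in binary.
\end{enumerate}
\end{restatable}

The existence of a decomposition as in (2) follows from Reinhart's work~\cite{Re}, see also~\cite{An}; the new assertion is the running time. For $F$ itself, the situation is entirely different, as we show in Section~\ref{sec:hardness}. Hardness refers to polynomial-time many-one reductions, and $\Sigma_2^p=\mathrm{NP}^{\mathrm{NP}}$.

\begin{restatable}{theorem}{thmhardness}\label{thm:hardness}
Let $p$ be a fixed prime number and let $D=\Z$ or $D=\Z_{(p)}$.
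\begin{enumerate}
\item Deciding irreducibility in $\Int(D)$ is coNP-complete, even for polynomials whose denominator is a power of $p$.
\item Deciding irreducibility in $\Int(\Z)$ is also coNP-complete for polynomials $(x-a_1)\cdots(x-a_d)/b$ with distinct integers $a_i$ and square-free $b$.
\item For each fixed $j\ge2$, deciding whether $F^j$ factors uniquely in $\Int(D)$ is coNP-hard, even if it is known that $F$ is irreducible and that $F^{j-1}$ factors uniquely.
\item Deciding whether $F$ is a product of two irreducible elements of $\Int(D)$ is $\Sigma_2^p$-complete.
\end{enumerate}
\end{restatable}

In particular, there is no polynomial-time factorization algorithm for $\Int(\Z)$ unless $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, there is not even a characterization of its irreducible elements by certificates that can be checked in polynomial time.

Finally, let $S_D(d)$ be the least $S\in\N$ such that every irreducible $F\in\Int(D)$ of degree at most $d$ for which $F^S$ factors uniquely is absolutely irreducible. Let $\pi_D(y)$ be the number of primes of $D$ of norm at most $y$. The upper and lower bounds for the next theorem are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

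\begin{restatable}{theorem}{thmexponent}\label{thm:exponent}
Let $D$ be a Krull domain with finite class group such that
\[
  \alpha=\limsup_{y\to\infty}\frac{\log(1+\pi_D(y))}{\log y}
\]
is finite. Then $S_D(d)$ exists for all $d$, and
\[
  \limsup_{d\to\infty}\frac{\log S_D(d)}{d\log d}=\frac{\alpha}{2(1+\alpha)}.
\]
If the first upper limit is a limit, then so is the second. In particular, if $D$ is $\Z$ or the ring of integers of any number field, then
\[
  S_D(d)=d^{(1/4+o(1))d}.
\]
\end{restatable}

If $D$ has infinitely many primes of finite norm, then $\alpha$ is the abscissa of convergence of $\sum_P\norm{P}^{-s}$. The lower bound is attained by polynomials with $d$ or fewer simple roots, all of which lie in $D$.

\section{Preliminaries}

\subsection{Factorizations}
We refer to~\cite{GH} for factorization theory and to~\cite{CC} for integer-valued polynomials. Factorizations into irreducibles are identified if they agree up to order and associates. We write $\N=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$, and $\tp1$ for the all-ones vector. Inequalities between vectors are meant componentwise.

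\begin{convention}\label{conv}
Throughout, $D$ is a Krull domain which is not a field, $K$ is its quotient field, and $F$ is a non-zero non-unit of $\Int(D)$. We write $F=c\,\cP^{\tp m}$, where $c\in K^\times$, $\cP$ is a finite set of pairwise non-associated irreducible elements of $K[x]$, $\tp m\in\N^{\cP}$, and $\cP^{\tp k}=\prod_{g\in\cP}g^{k_g}$ for $\tp k\in\Z^{\cP}$.
\end{convention}

The units of $\Int(D)$ are those of $D$. Choose $a_0\in D$ with $F(a_0)\neq0$. On the divisors of $F$, the function $G\mapsto\deg G+\sum_P\val_P(G(a_0))\in\N_0$ is additive and vanishes only at units. Hence $\Int(D)$ is atomic.

\begin{remark}\label{rem:trivial}
We say that $F^j$ \emph{factors trivially} if each of its divisors in $\Int(D)$ is associated to a power of $F$. By atomicity, this holds if and only if $F$ is irreducible and $F^j$ factors uniquely. The property passes from $j$ to all smaller exponents, and $F$ is absolutely irreducible if and only if it holds for all $j\in\N$.
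\end{remark}

\subsection{Valuations of integer-valued polynomials}
Primes of finite norm are maximal ideals. There are only finitely many of norm $q$, since they all contain $a^q-a$, and we can choose $a\in D$ with $a^q\neq a$. Thus $\pi_D(y)$ is finite.

For $g\in K[x]$, let $\val_P(g)$ be the minimal valuation of a coefficient. By Gauss's lemma, this extends to a valuation of $K(x)$. For $a\in D$ with $F(a)\ne0$, we set
\[
  n_P=-\val_P(F)\qquad\text{and}\qquad
  \tp v_P(a)=\bigl(\val_P(g(a))-\val_P(g)\bigr)_{g\in\cP}\in\N_0^{\cP}.
\]
For $G\in K^\times\cP^{\tp k}$ with $\tp k\in\Z^{\cP}$, we then have
\begin{equation}\label{eq:value}
  \val_P(G(a))=\val_P(G)+\ip{\tp k}{\tp v_P(a)},
  \qquad
  \val_P(F(a))=\ip{\tp m}{\tp v_P(a)}-n_P.
\end{equation}
When $P$ is fixed, $\varpi$ denotes an element of $D$ with $\val_P(\varpi)=1$. The next lemma is classical; its last assertion goes back to Amice~\cite{Am}.

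\begin{lemma}\label{lem:polya}
Let $\deg F\le d$ and let $P$ be a prime of norm $q\le\infty$.
\begin{enumerate}
\item If $q>d$, then $n_P\le0$.
\item If $q\le d$, then $n_P\le d/(q-1)$, and $\val_P(F(a+\varpi^ex))\ge0$ for $e=\lfloor\log_qd\rfloor$ and all $a\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The reduction of $\varpi^{n_P}F$ modulo $PD_P$ is non-zero of degree at most $d$, so it does not vanish on all of $D/P$. Hence $-n_P=\val_P(F(a))\ge0$ for some $a\in D$.

(2) We have $\Int(D)\subseteq\Int(D_P)$, see~\cite[Section~I.2]{CC}. By~\cite[Section~II.2]{CC}, there is a sequence $(u_i)_{i\ge0}$ in $D_P$, any $q^j$ consecutive terms of which form a complete residue system modulo $\varpi^j$, such that the polynomials
\[
  f_k=\varpi^{-w(k)}\prod_{i<k}(x-u_i),\qquad w(k)=\sum_{j\ge1}\lfloor k/q^j\rfloor,
\]
form a $D_P$-basis of $\Int(D_P)$. It suffices to treat $f_k$ for $k\le d$. We have $w(k)\le d/(q-1)$ and, since $k<q^{e+1}$,
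\[
  \val_P(f_k(a+\varpi^ex))+w(k)=\sum_{i<k}\min\{e,\val_P(a-u_i)\}
  \ge\sum_{j=1}^e\lfloor k/q^j\rfloor=w(k).\qedhere
\]
\end{proof}

\begin{definition}
Let $P$ have finite norm. A \emph{class of level $j\ge0$} is a set $B=a+\varpi^jD_P$ with $a\in D_P$. We set
\[
  \tp\gamma(B)=\bigl(\val_P(g(a+\varpi^jx))-\val_P(g)\bigr)_{g\in\cP}.
\]
This does not depend on the choice of $a\in B$, and $\tp\gamma(D_P)=\tp0$. For $j\ge1$, we set $\tp\delta(B)=\tp\gamma(B)-\tp\gamma(B')$, where $B'\supseteq B$ is the class of level $j-1$.
\end{definition}

\begin{lemma}\label{lem:classes}
Let $P$ have finite norm.
\begin{enumerate}
\item For $j\ge1$ and $g\in\cP$, the numbers $\delta_g(B)$, where $B$ ranges over the classes of level $j$, are non-negative and have sum at most $\deg g$.
\item If $b\in D$ lies in $B=a+\varpi^jD_P$ and $F(b)\ne0$, then $\tp v_P(b)\ge\tp\gamma(B)$. Equality holds if $\val_P(F(b))\le\val_P(F(a+\varpi^jx))$.
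\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend $\val_P$ to a splitting field of $F$. For $B=a+\varpi^jD_P$, factoring $g$ gives
\[
  \delta_g(B)=\sum_{\xi}\bigl(\min\{j,\val_P(a-\xi)\}-\min\{j-1,\val_P(a-\xi)\}\bigr),
\]
where $\xi$ runs through the roots of $g$ with multiplicity. Each summand lies in $[0,1]$ and vanishes unless $\val_P(a-\xi)>j-1$. If this inequality holds for $a$ and for $a'$, then the integer $\val_P(a-a')$ is at least $j$. So each $\xi$ contributes to at most one $B$.

(2) The inequality holds because $g(b)$ is a value of $g(a+\varpi^jx)$ on $D_P$. The additional hypothesis says that $\ip{\tp m}{\tp v_P(b)}\le\ip{\tp m}{\tp\gamma(B)}$. As all $m_g$ are positive, it forces equality.
\end{proof}

\section{The fixed divisor lattice of a polynomial}\label{sec:lattice}

\begin{definition}\label{def:lattice}
With the notation of Convention~\ref{conv}, let
\[
  \cW_P=\{a\in D\mid\val_P(F(a))=0\},\qquad \cT(F)=\{P\mid\cW_P=\emptyset\}.
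\]
The \emph{fixed divisor lattice} of $F$ is
\[
  \Lambda(F)=\{\tp k\in\Z^{\cP}\mid\ip{\tp k}{\tp v_P(a)-\tp v_P(b)}=0\text{ for all $P$ and all }a,b\in\cW_P\}.
\]
For $\tp k\in\Lambda(F)$ and $P\notin\cT(F)$, let $\ell_P(\tp k)=\val_P(\cP^{\tp k}(a))$ for any $a\in\cW_P$. We define $\kappa_F\colon\Lambda(F)\oplus\Z^{\cT(F)}\to\Cl(D)$ by
\[
  \kappa_F(\tp k,\tp t)=\Bigl[\sum_{P\in\cT(F)}t_PP-\sum_{P\notin\cT(F)}\ell_P(\tp k)P\Bigr].
\]
\end{definition}

\begin{remark}\label{rem:finite}
Any $a_0\in D$ with $F(a_0)\neq0$ is a $P$-witness for almost all $P$. Hence $\cT(F)$ is finite and $\ell_P(\tp k)=0$ for almost all $P$. By~\eqref{eq:value}, we have $\ip{\tp m}{\tp v_P(a)}=n_P$ for $a\in\cW_P$. This shows that $\tp m\in\Lambda(F)$, and that a prime with $n_P\le0$ imposes no condition on $\Lambda(F)$. By Lemma~\ref{lem:polya}, only the primes of norm at most $\deg F$ matter.
\end{remark}

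Let $U(F)$ be the multiplicative group of all rational functions $G=b\,\cP^{\tp k}$, with $b\in K^\times$ and $\tp k\in\Z^{\cP}$, such that $\val_P(G(a))=0$ for all $P$ and all $a\in\cW_P$. We show that this is the group generated by the divisors of the powers of $F$. The argument for (3) below adapts the one in~\cite[Section~4]{HNR}.

\begin{proposition}\label{prop:group}
With the notation of Convention~\ref{conv}, the following hold.
\begin{enumerate}
\item The map $b\,\cP^{\tp k}\mapsto(\tp k,(\val_P(b))_{P\in\cT(F)})$ induces an isomorphism from $U(F)/D^\times$ to $\ker(\kappa_F)$. In particular, if $\cT(F)=\emptyset$, then an element of $U(F)$ is determined up to a unit by $\tp k$.
\item Every divisor of $F^j$ in $\Int(D)$ is an element $b\,\cP^{\tp k}$ of $U(F)$ with $\tp0\le\tp k\le j\tp m$.
\item For $G=b\,\cP^{\tp k}\in U(F)$, there is $N\in\N$ such that $F^NG$ and $F^NG^{-1}$ lie in $\Int(D)$. If $\cT(F)=\emptyset$, $\deg F\le d$ and $\tp k\neq\tp0$, one can take $N=(2d+1)\norm{\tp k}_\infty$.
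\end{enumerate}
\end{proposition}
\begin{proof}
(1) By definition, $b\,\cP^{\tp k}\in U(F)$ if and only if $\tp k\in\Lambda(F)$ and $\val_P(b)=-\ell_P(\tp k)$ for all $P\notin\cT(F)$. So $(\tp k,\tp t)$ lies in the image exactly if the divisor defining $\kappa_F(\tp k,\tp t)$ is principal. This divisor determines $b$ up to a unit.

(2) Let $F^j=GH$ in $\Int(D)$. Unique factorization in $K[x]$ gives the form of $G$. For $a\in\cW_P$, the non-negative numbers $\val_P(G(a))$ and $\val_P(H(a))$ have sum zero, so both vanish.

(3) Let $M=\norm{\tp k}_\infty$, with $M=0$ if $\cP=\emptyset$. Since $\val_P(G)=n_P=0$ for almost all $P$, there is an integer $N>M$ with
\begin{equation}\label{eq:N}
  N\ge|\val_P(G)|+M(|n_P|+1)\qquad\text{for all }P.
\end{equation}
As $N>M$, both $F^NG^{\pm1}$ are polynomials which vanish at all roots of $F$. Let $a\in D$ with $F(a)\neq0$. If $a\in\cW_P$, their values at $a$ have valuation zero at $P$. Otherwise $\val_P(F(a))\ge1$, and~\eqref{eq:value} gives
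\[
  |\val_P(G(a))|\le|\val_P(G)|+M\bigl(n_P+\val_P(F(a))\bigr)\le N\val_P(F(a)).
\]
Hence $F^NG^{\pm1}\in\Int(D)$.

If $\cT(F)=\emptyset$, evaluating~\eqref{eq:value} at a $P$-witness shows that $n_P\ge0$ and $|\val_P(G)|\le Mn_P$. By Lemma~\ref{lem:polya} we have $n_P\le d$, so $N=(2d+1)M$ satisfies~\eqref{eq:N}.
\end{proof}

\thmcriterion*
\begin{proof}
By Proposition~\ref{prop:group}(1), the first condition says that the class of $F$ generates $U(F)/D^\times$. If it does, every divisor of a power of $F$ is associated to some $F^i$ by Proposition~\ref{prop:group}(2), and $i\ge0$ because $F$ is a non-unit. So $F$ is absolutely irreducible by Remark~\ref{rem:trivial}.

Conversely, let $F$ be absolutely irreducible and $G\in U(F)$. By Proposition~\ref{prop:group}(3), there is a decomposition $F^{2N}=(F^NG)(F^NG^{-1})$ in $\Int(D)$. Thus $F^NG$ is associated to a power of $F$, and the class of $G$ lies in the group generated by that of $F$.

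Now let $\Cl(D)$ be torsion and $F$ non-constant. Then $\ker(\kappa_F)$ is free of rank $\rank\Lambda(F)+|\cT(F)|$, and $\rank\Lambda(F)\ge1$. So it is cyclic exactly if $\cT(F)=\emptyset$ and $\rank\Lambda(F)=1$. In this case, $F$ fails to be a generator exactly if $F=uG^j$ with $u\in D^\times$, $G\in U(F)$ and $j\ge2$. Such a $G$ is a polynomial, and every polynomial $G$ satisfying such an equation lies in $U(F)$.
\end{proof}

\begin{remark}
Over a discrete valuation domain, let $F=f/p^n$, where $f$ is primitive with fixed divisor $p^n$ and $n\ge1$. Then $\Q\otimes\Lambda(F)$ is the direct sum of $\Q\tp m$ and the fixed divisor kernel of $f$, and we recover~\cite[Theorem~2]{HNR}.
\end{remark}

\begin{example}\label{ex:binom}
Let $F=\binom x6$, and let $k_i$ be the exponent of $x-i$ for $0\le i\le5$. The primes $5$, $3$ and $2$ impose, respectively, the conditions
\begin{gather*}
  k_1=k_2=k_3=k_4,\qquad k_0+k_3=k_1+k_4=k_2+k_5,\\
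  k_0+2k_2+k_4=k_1+2k_3+k_5.
\end{gather*}
Together they give $\Lambda(F)=\Z\tp1$, in accordance with~\cite{RW}. No single prime does so, and hence $F$ is not absolutely irreducible in any $\Int(\Z_{(p)})$.
\end{example}

\section{Deciding absolute irreducibility}\label{sec:algorithm}

In this section, $D=\Z$ and $d=\deg F\ge1$. We choose the elements of $\cP$ primitive in $\Z[x]$. They and $\tp m$ can be computed in polynomial time~\cite{LLL}. We first replace $\Z$ by small test sets.

\begin{lemma}\label{lem:testset}
For each prime number $p\le d$, one can compute in polynomial time a set $A_p$ of at most $d$ integers, none a root of $F$, with the following property. For each $b\in\Z$ with $F(b)\ne0$ there is $a\in A_p$ with $\tp v_p(a)\le\tp v_p(b)$. If $b$ is a $p$-witness, then so is $a$, and $\tp v_p(a)=\tp v_p(b)$.
\end{lemma}
\begin{proof}
We refine a partition of $\Z_{(p)}$ into classes, starting with the class of level $0$. Given a class $B=a+p^j\Z_{(p)}$ with $0\le a<p^j$, let $F_B$ be $F(a+p^jx)$, scaled by a power of $p$ so that $\val_p(F_B)=0$. If $\val_p(F_B(z))=0$ for some $z\in\{0,\dots,p-1\}$, we keep $B$ and put one such $a+p^jz$ into $A_p$. By Lemma~\ref{lem:classes}(2),
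\[
  \tp v_p(a+p^jz)=\tp\gamma(B)\le\tp v_p(b)\qquad\text{for all $b\in B\cap\Z$ with $F(b)\ne0$}.
\]
Otherwise, we split $B$ into its $p$ subclasses of level $j+1$.

In the latter case, every $z$ is a root of the reduction of $F_B$ modulo $p$. So for each $z$ there is a root $\xi$ of $F$ with $\val_p(\xi-a-p^jz)>j$, where $\val_p$ is extended to a splitting field. Thus every class $b+p^i\Z_{(p)}$ created by a split has a root $\xi$ with $\val_p(\xi-b)>i-1$. Two disjoint classes cannot share such a root: if their levels are $i\le i'$, their elements would be congruent modulo $p^i$. Hence the partition never has more than $d$ classes. There are therefore fewer than $d$ splits, all levels are less than $d$, and the procedure takes polynomial time.

If $b$ is a witness, then $n_p\le\ip{\tp m}{\tp v_p(a)}\le\ip{\tp m}{\tp v_p(b)}=n_p$, which gives the last assertion.
\end{proof}

\thmalgorithm*
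\begin{proof}
(1) A constant is absolutely irreducible if and only if it is a prime number up to sign, which can be decided in polynomial time~\cite{AKS}. Let $d=\deg F\ge1$. By Theorem~\ref{thm:criterion}, we have to check that $\cT(F)=\emptyset$ and $\Lambda(F)=\Z\tp m$.

By Newton's interpolation formula, all values of $F$ on $\Z$ are integral combinations of $F(0),\dots,F(d)$. So the first condition means that these $d+1$ numbers have greatest common divisor $1$. By Remark~\ref{rem:finite} and Lemma~\ref{lem:testset}, $\Lambda(F)$ is the integral kernel of the matrix with rows $\tp v_p(a)-\tp v_p(b)$, where $p\le d$ and $a,b\in A_p\cap\cW_p$. The second condition means that this matrix has rank $|\cP|-1$ and that the entries of $\tp m$ have greatest common divisor $1$. All of this can be checked in polynomial time.

(2) Choose $w_p\in A_p\cap\cW_p$ for each $p\le d$. The elements of $U(F)$ are
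\[
  \pm F_{\tp k},\qquad\text{where}\quad
  F_{\tp k}=\cP^{\tp k}\prod_{p\le d}p^{-\ip{\tp k}{\tp v_p(w_p)}}\quad\text{and}\quad\tp k\in\Lambda(F).
\]
By Lemma~\ref{lem:testset}, $F_{\tp k}\in\Int(\Z)$ if and only if $\tp k$ lies in the cone
\[
  \mathcal C=\{\tp k\in\mathbb R\otimes\Lambda(F)\mid\tp k\ge\tp0,\ \ip{\tp k}{\tp v_p(a)-\tp v_p(w_p)}\ge0\text{ for }p\le d,\ a\in A_p\}.
\]
Its section by the hyperplane $\sum_gk_g=\sum_gm_g$ is a rational polytope of dimension less than $d$ which contains $\tp m$, and we have computed defining inequalities for it. A rational point of such a polytope can be written as a convex combination of affinely independent vertices in polynomial time~\cite[Section~6.5]{GLS}. Clearing denominators, we obtain $N\tp m=\sum_{i=1}^re_i\tp k_i$ with $r\le d$ and $N,e_i\in\N$, where each $\tp k_i$ is the primitive integral vector on an extremal ray of $\mathcal C$. So $F^N=\pm\prod_iG_i^{e_i}$ with $G_i=F_{\tp k_i}$.

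Let $G_i^j=GH$ in $\Int(\Z)$. Then $G$ and $H$ divide a power of $F$. Hence $G=\pm F_{\tp k}$ and $H=\pm F_{\tp k'}$ with integral $\tp k,\tp k'\in\mathcal C$ and $\tp k+\tp k'=j\tp k_i$. Extremality and primitivity give $\tp k\in\N_0\tp k_i$. Thus $G_i$ is absolutely irreducible.
\end{proof}

\section{Hardness of deciding irreducibility}\label{sec:hardness}

We need two constructions. The first uses linear factors and many primes, and will be needed again in Section~\ref{sec:lower}. For $\tp k\in\Z^I$ and $E\subseteq I$, we write $\tp k(E)=\sum_{i\in E}k_i$.

\begin{proposition}\label{prop:split}
Let $I\neq\emptyset$ be a finite set and $\mathcal Q$ a finite set of primes of $D$ of finite norm. For each $P\in\mathcal Q$, let $\mathcal E_P$ be a partition of $I$ into $\norm P$ non-empty blocks, the smallest of which has size $s_P$. Assume that $b\in D$ has divisor $\sum_{P\in\mathcal Q}s_PP$. Then there are distinct elements $a_i\in D$, $i\in I$, with the following properties.
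\begin{enumerate}
\item For $J\subseteq I$, the minimum of $\val_P(\prod_{i\in J}(a-a_i))$ over $a\in D$ equals $\min_{E\in\mathcal E_P}|J\cap E|$ if $P\in\mathcal Q$, and $0$ otherwise.
\item $F=b^{-1}\prod_{i\in I}(x-a_i)$ lies in $\Int(D)$, and $\cT(F)=\emptyset$.
\item $\Lambda(F)$ consists of those $\tp k\in\Z^I$ for which, for each $P\in\mathcal Q$, the sum $\tp k(E)$ is the same for all $E\in\mathcal E_P$ of size $s_P$.
\end{enumerate}
For $D=\Z$, the $a_i$ can be computed in time polynomial in $|I|$.
\end{proposition}
\begin{proof}
For each $P\in\mathcal Q$, choose a complete residue system $(r_{P,E})_{E\in\mathcal E_P}$ modulo $P$. By the Chinese Remainder Theorem, there are $a_i\in D$ with
\begin{align*}
  a_i&\equiv r_{P,E}\pmod{P^2}&&\text{for $P\in\mathcal Q$ and $i\in E\in\mathcal E_P$},\\
  a_i&\equiv0\pmod P&&\text{for $P\notin\mathcal Q$ with $\norm P\le|I|$}.
\end{align*}
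The product of the moduli is a non-zero, hence infinite, ideal, so we can choose the $a_i$ distinct. For $D=\Z$ this product divides $(|I|!)^2$, which gives the claim on the running time.

If $P\notin\mathcal Q$, some $a\in D$ is incongruent to all $a_i$ modulo $P$: take $a=1$ if $\norm P\le|I|$, and count residue classes otherwise. If $P\in\mathcal Q$ and $a\equiv r_{P,E}\pmod P$, then $\val_P(a-a_i)$ is zero for $i\notin E$ and at least $1$ for $i\in E$. For $a=r_{P,E}+\varpi$, it equals $1$ for all $i\in E$. This proves (1) and (2). It also shows that, for $P\in\mathcal Q$, the vectors $\tp v_P(a)$ with $a\in\cW_P$ are exactly the indicator vectors of the blocks of size $s_P$. Since $n_P=0$ for $P\notin\mathcal Q$, we obtain (3).
\end{proof}

The second construction uses only one prime in the denominator.

\begin{proposition}\label{prop:matrix}
Let $p$ be a fixed prime number and let $D=\Z$ or $D=\Z_{(p)}$. Given an integer matrix $B$ with $r\ge1$ columns and $B\tp1=\tp0$, with entries in unary, one can compute in polynomial time a polynomial $F=f/p^n\in\Int(D)$ with $f\in\Z[x]$ monic, such that the following holds.

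There are pairwise non-associated $F_{\tp k}\in\Int(D)$, indexed by the solutions $\tp k\in\N_0^r$ of $B\tp k=\tp0$, with $F_{\tp1}=F$ and $F_{\tp k}F_{\tp k'}=F_{\tp k+\tp k'}$. Up to units, the divisors of $F^j$ are exactly the $F_{\tp k}$ with $\tp k\le j\tp1$.
\end{proposition}
\begin{proof}
Append at least one zero row to $B$, so that its rows are indexed by $c\in\{0,\dots,p^e-1\}$ with $e\ge1$ as small as possible. Let $b=1+\max|B_{c,i}|$ and $\mu_{c,i}=B_{c,i}+b\ge1$. All rows of the matrix $\mu$ have sum $rb$. Set
\[
  h_i=\prod_c(x-c)^{\mu_{c,i}},\qquad d=\sum_{i=1}^r\deg h_i=p^erb.
\]
Let $Q>1$ be the product of the prime numbers up to $\max\{d,3\}$ other than $p$. By the Chinese Remainder Theorem, we can compute in polynomial time distinct monic $g_i\in\Z[x]$ with $\deg g_i=\deg h_i$ and
\[
  g_i\equiv h_i\pmod{p^{ed+1}},\qquad g_i\equiv x^{\deg h_i}+Q\pmod{Q^2}.
\]
They are irreducible over $\Q$ by Eisenstein's criterion.

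Consider the square matrix $M=(\min\{e,\val_p(c-c')\})_{c,c'}$. It is the sum, over $l\in[e]$, of the indicator matrices of congruence modulo $p^l$. These are positive semidefinite, and the last one is the identity. Hence $M$ is invertible. Moreover, $M\tp1=w\tp1$ with $w=1+p+\dots+p^{e-1}$.

For $a\in D$ with $a\equiv c\pmod{p^e}$, we have $\val_p(h_i(a))\ge(M\mu)_{c,i}$, with equality for $a=c+p^e$. Since $(M\mu)_{c,i}\le ed$, the same is true for $g_i$. Let $n=wrb$ be the common row sum of $M\mu$ and let $F=g_1\cdots g_r/p^n$. Then $F\in\Int(D)$, and the vectors $\tp v_p(a)$ of the $p$-witnesses are exactly the rows of $M\mu$. If $D=\Z$, every other prime $p'$ has $n_{p'}=0$ and possesses a witness. Indeed, $1$ is a witness if $p'\le d$, and a monic polynomial of degree $d$ cannot vanish on all residues modulo $p'>d$.

Thus $\cT(F)=\emptyset$, and $\tp k\in\Lambda(F)$ if and only if $M\mu\tp k$ is a constant vector. This holds if and only if $\mu\tp k$ is constant, and hence if and only if $B\tp k$ is constant. Because of the zero row, it is equivalent to $B\tp k=\tp0$.

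For such $\tp k\ge\tp0$, write $M\mu\tp k=\ell\tp1$ and set $F_{\tp k}=p^{-\ell}\prod_ig_i^{k_i}$. This lies in $\Int(D)\cap U(F)$ by the above. If $\tp k\le j\tp1$, it divides $F^j$ with cofactor $F_{j\tp1-\tp k}$. By Proposition~\ref{prop:group}, there are no other divisors up to units.
\end{proof}

\begin{fact}\label{fact:complete}
The problem 3-SAT is NP-complete. So is positive 1-in-3-SAT, which asks, for a list of triples of Boolean variables, whether some assignment makes exactly one variable of each triple true~\cite[LO2 and LO4]{GJ}. Deciding the truth of $\exists\tp X\,\forall\tp Y\,\psi(\tp X,\tp Y)$, where $\psi$ is a disjunction of conjunctions of three literals, is $\Sigma_2^p$-complete~\cite{St}.
\end{fact}

\thmhardness*
\begin{proof}
We first show membership in the stated classes. Let $F=GH$ in $\Int(D)$ and $d=\deg F$. Up to units, $G=sg$ and $H=s'g'$, where $g,g'\in\Z[x]$ are products of primitive irreducible factors of $F$ and $s,s'\in\Q$. For $D=\Z_{(p)}$, we take $s$ and $s'$ to be powers of $p$. The denominators of $s$ and $s'$ divide $d!$, and $ss'$ is the content of $F$ up to a unit. So $G$ and $H$ can be chosen of polynomial size. Membership in $\Int(D)$ is checked by evaluating at $0,\dots,d$. Hence irreducibility is in coNP, and the problem in (4) is in $\Sigma_2^p$.

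\smallskip
\emph{Hardness in \textup{(1)} and \textup{(3)}.} Fix $j\ge1$. Take an instance of positive 1-in-3-SAT in which every variable occurs in a triple. Introduce an unknown for each variable, two further unknowns $t$ and $u$, and an unknown $V'$ for each $V$ which is a variable or $t$. Let $B$ be the matrix of the system
\begin{align*}
  X+Y+Z&=t+2u&&\text{for each triple }\{X,Y,Z\},\\
  V+(j-1)u&=jV'&&\text{for each $V$ which is a variable or $t$}.
\end{align*}
Then $B\tp1=\tp0$. Consider an integral solution with entries in $[0,j]$. All $V$ are congruent to $u$ modulo $j$. If $0<u<j$, the solution is therefore constant. If $u=0$, all $V$ lie in $\{0,j\}$. Then either $t=0$ and the solution is zero, or $t=j$ and each triple has exactly one entry $j$. The case $u=j$ reduces to $u=0$ under $\tp k\mapsto j\tp1-\tp k$. Conversely, a 1-in-3 assignment yields a solution with $u=0$, $t=j$, the true variables equal to $j$, the false ones equal to $0$, and $V'=V/j$.

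Thus a non-constant solution with entries in $[0,j]$ exists if and only if the instance is satisfiable, and every such solution has an entry equal to $j$. Let $F$ be given by Proposition~\ref{prop:matrix}. Then $F^j$ factors trivially if and only if the instance is unsatisfiable, and for $j\ge2$ the power $F^{j-1}$ always factors trivially. By Remark~\ref{rem:trivial}, the case $j=1$ proves (1) and the case $j\ge2$ proves (3).

\smallskip
\emph{Hardness in \textup{(2)}.} Take an instance of 3-SAT with at least one variable. Let $\Omega$ consist of all literals $X,\overline X$ and two symbols $\top,\bot$. A \emph{constraint} is a pair $(u,C)$ with $u\in\Omega$ and $\emptyset\neq C\subseteq\Omega\setminus\{u\}$. A red--blue coloring of $\Omega$ satisfies it if some element of $C$ has the same color as $u$. We impose the constraints
\begin{gather*}
  (L,\{\top,\bot\})\text{ for each literal }L,\qquad
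  (\bot,\{X,\overline X\})\text{ for each variable }X,\\
  (\top,C)\text{ for each clause }C.
\end{gather*}
In a non-constant coloring satisfying them, $\top$ and $\bot$ have different colors. The literals colored like $\top$ then meet every clause and contain no complementary pair. Conversely, a satisfying assignment gives such a coloring if we color the true literals like $\top$ and the false ones like $\bot$. In that coloring, each color is used at least twice.

Let $c$ be the number of constraints, and $c_u$ the number with first entry $u$. Let $p_u$, $u\in\Omega$, be the first $|\Omega|$ prime numbers above $2c+1$; they are polynomially bounded. Let $I$ be the disjoint union of sets $I_u$ of size $p_u-c_u-1>c$. For each $u$, partition $I$ into the following $p_u$ blocks:
\begin{itemize}
\item the singletons contained in $I_u$;
\item for each constraint $(u,C)$, a block consisting of one element of $I_v$ for each $v\in C$, these $c_u$ blocks being chosen pairwise disjoint;
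\item one block containing all remaining elements.
\end{itemize}
This is possible because $|I_v|>c$, and the last block meets $I_v$ for every $v\neq u$. Let $F$ be given by Proposition~\ref{prop:split}, with $b=\prod_up_u$.

For $J\subseteq I$, let $b_J$ be the product of those $p_u$ for which $J$ meets every block of the $u$-th partition. By Proposition~\ref{prop:split}(1), $b_J$ is the greatest common divisor of the values of $\prod_{i\in J}(x-a_i)$. The values of a divisor of $F$ have no common prime factor. Hence $F$ is reducible if and only if $b_Jb_{I\setminus J}=b$ for some $\emptyset\neq J\subsetneq I$.

Given such a $J$, color $u$ red if $p_u\mid b_J$ and blue if $p_u\mid b_{I\setminus J}$. The singleton blocks show that $J$ is the union of the $I_u$ with $u$ red. So the coloring is non-constant, and the blocks of the second kind show that it satisfies all constraints. Conversely, take the coloring coming from a satisfying assignment, and let $J$ be the union of the $I_u$ with $u$ red. Then $J$ meets all blocks of the $u$-th partition for red $u$, and $I\setminus J$ does so for blue $u$. For the last block, this holds because each color is used at least twice. Thus $F$ is reducible if and only if the instance is satisfiable.

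\smallskip
\emph{Hardness in \textup{(4)}.} Take a formula $\exists\tp X\,\forall\tp Y\,\psi$ as in Fact~\ref{fact:complete}. Add a new existential variable $X_0$ to every conjunction. This preserves the truth value, and every conjunction $C$ now has four literals, counted with multiplicity. Introduce an unknown for each of the literals $X_i,\overline X_i,Y_i,\overline Y_i$, three unknowns $t,u,w$, and seven \emph{slack} unknowns $s_{C,1},\dots,s_{C,7}$ for each $C$. Let $B$ be the matrix of the system
\[
  X_i+\overline X_i=t+u,\qquad Y_i+\overline Y_i=t+w,\qquad
  \sum_{L\in C}L+\sum_{l=1}^7s_{C,l}=3t+4u+4w.
\]
Again $B\tp1=\tp0$. We identify $0$--$1$ solutions with sets of unknowns, and call a non-empty solution \emph{minimal} if it contains no other non-empty solution. The polynomial $F$ from Proposition~\ref{prop:matrix} is a product of two irreducibles if and only if the set of all unknowns is a disjoint union of two minimal solutions.

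The \emph{type} of a solution is its intersection with $\{t,u,w\}$. Only the empty solution has empty type. Since the difference of two nested solutions is a solution, every solution whose type has one element is minimal. So $F$ is a product of two irreducibles if and only if some solution $J$ with a two-element type is minimal. Observe that a solution of type $\{t\}$ consists of the true literals of an assignment which makes $\psi$ false, together with $3-l_C$ slack unknowns for each $C$, where $l_C\le3$ is the number of true literals of $C$. We go through the three possible types of $J$.

Let $J$ have type $\{u,w\}$. Then $J$ contains one literal of each complementary pair. If it contains $l$ of the $X$-literals and $l'$ of the $Y$-literals of $C$, it contains $8-l-l'\ge4-l$ slack unknowns for $C$. So $u$, the $X$-literals in $J$, and $4-l$ of these slack unknowns for each $C$ form a smaller solution.

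Let $J$ have type $\{t,u\}$. Then $J$ contains all $X$-literals, the true literals of an assignment of $\tp Y$, and at least three slack unknowns for each $C$. Any assignment of $\tp X$ with $X_0$ false makes $\psi$ false, so $J$ contains a solution of type $\{t\}$.

Let $J$ have type $\{t,w\}$. Then $J$ contains the true literals of an assignment of $\tp X$, all $Y$-literals, and between three and seven slack unknowns for each $C$. Every assignment of $\tp X$ arises from some such $J$. Now $J$ is not minimal exactly if it contains a solution of type $\{t\}$, that is, exactly if $\psi(\tp X,\tp Y)$ is false for some $\tp Y$.

Hence a minimal $J$ with a two-element type exists if and only if the formula is true.
\end{proof}

\section{A bound for the minimal power that factors non-uniquely}\label{sec:upper}

By Proposition~\ref{prop:group}, a short vector in $\Lambda(F)\setminus\Q\tp m$ yields a small power of $F$ which factors non-uniquely. To find one, we choose defining equations for $\Lambda(F)$ with two properties: a prime of large norm contributes only short equations, and no prime contributes many long ones.

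\begin{lemma}\label{lem:rows}
Let $d\ge2$, $\deg F\le d$ and $\lambda=\log_2d$. Let $P\notin\cT(F)$ have norm $q\le d$. Then the span of the vectors $\tp v_P(a)-\tp v_P(b)$, $a,b\in\cW_P$, is generated by a finite set $R_P\subseteq\Z^{\cP}$ such that
\begin{enumerate}
\item $|\rho_g|\le\lambda\deg g$ for all $\tp\rho\in R_P$ and $g\in\cP$,
\item $\norm{\tp\rho}_1\le4d/q$ for all $\tp\rho\in R_P$, and
\item $\sum_{\tp\rho\in R_P}\norm{\tp\rho}_1\le2\lambda d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=\lfloor\log_qd\rfloor\le\lambda$. By Lemmas~\ref{lem:polya}(2) and~\ref{lem:classes}(2), we have $\tp v_P(a)=\tp\gamma(a+\varpi^eD_P)$ for each $a\in\cW_P$. List the classes of level $e$ which contain a witness as $B_1,\dots,B_w$, ordered lexicographically by their $\varpi$-adic digits, lowest digit first. Then those $B_i$ which lie in any given class are consecutive. The set
\[
  R_P=\{\tp\gamma(B_{i+1})-\tp\gamma(B_i)\mid1\le i<w\}
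\]
has the required span.

The vector $\tp\gamma(B_i)$ is the sum of the $\tp\delta(C)$ over the classes $C\supseteq B_i$ of levels $1,\dots,e$. By Lemma~\ref{lem:classes}(1), we get $0\le\gamma_g(B_i)\le e\deg g$, which implies (1). Moreover, $\norm{\tp\gamma(B_i)}_1\le\ip{\tp m}{\tp\gamma(B_i)}=n_P\le d/(q-1)\le2d/q$, which implies (2).

Finally, $\tp\gamma(B_{i+1})-\tp\gamma(B_i)$ is a signed sum of the $\tp\delta(C)$ over those $C$ which contain exactly one of $B_i$ and $B_{i+1}$. By the choice of the order, each $C$ occurs for at most two indices $i$. Lemma~\ref{lem:classes}(1) now bounds the sum in (3) by $2e\sum_g\deg g\le2\lambda d$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $D$ have finite class number $h$. Assume that $\pi_D(y)\le Cy^\beta$ for all $y\ge1$, where $C\ge1$ and $\beta\ge0$. For $d\ge2$, set $\lambda=\log_2d$, $\theta=1/(1+\beta)$, and
\[
  \Delta=2^d(4C\lambda^2d)^{d/2}(d!)^{-\theta/2}.
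\]
Then $S_D(d)\le2h(2d+1)\Delta$. In particular,
\[
  \log S_D(d)\le\frac{\beta}{2(1+\beta)}\,d\log d+O(d\log\log d).
\]
\end{proposition}
\begin{proof}
Note that $\Delta\ge1$. Let $F$ be irreducible of degree at most $d$, but not absolutely irreducible. By Remark~\ref{rem:trivial}, it suffices to find $j\le2h(2d+1)\Delta$ such that $F^j$ does not factor trivially.

Suppose first that there is $P\in\cT(F)$. Let $j\le h$ be the order of its class, and let $b\in D$ have divisor $jP$. Every divisor of a power of $b$ is a constant whose divisor is a multiple of $jP$, so $b$ is absolutely irreducible in $\Int(D)$. Also, $b$ divides $F^j$. As $F$ is not associated to $b$, the power $F^j$ does not factor trivially.

Now let $\cT(F)=\emptyset$, so that $F$ is non-constant. If $F=uG^j$ with $u\in D^\times$, $G\in K[x]$ and $j\ge2$, then $G\in\Int(D)$, contradicting irreducibility. Theorem~\ref{thm:criterion} therefore gives $\rank\Lambda(F)\ge2$.

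Choose a maximal linearly independent subset $\tp\rho_1,\dots,\tp\rho_r$ of the union of the $R_P$ with $\norm P\le d$, ordered by decreasing $1$-norm. Then $r\le d$, and $\Lambda(F)$ is the integral kernel of the matrix $R$ with these rows. Fix $i$ and let $y=4d/\norm{\tp\rho_i}_1$. By Lemma~\ref{lem:rows}(2), the rows $\tp\rho_1,\dots,\tp\rho_i$ come from primes of norm at most $y$. By Lemma~\ref{lem:rows}(3), each such prime supplies at most $\lambda y/2$ of them. Hence $i\le C\lambda y^{1+\beta}$, and so
\[
  \norm{\tp\rho_i}_1\le4d(C\lambda/i)^\theta\le4C\lambda d\,i^{-\theta}.
\]

Divide the column of $R$ indexed by $g$ by $\deg g$. By Lemma~\ref{lem:rows}(1), the $i$-th row then has squared Euclidean norm at most $\lambda\norm{\tp\rho_i}_1$. Since $\prod_g\deg g\le2^d$, Hadamard's inequality bounds the absolute value of each $r\times r$ minor of $R$ by
\[
  2^d\prod_{i=1}^r\bigl(4C\lambda^2d\,i^{-\theta}\bigr)^{1/2}
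  \le2^d\prod_{i=1}^d\bigl(4C\lambda^2d\,i^{-\theta}\bigr)^{1/2}=\Delta.
\]
By Cramer's rule, the rational kernel of $R$ is spanned by vectors whose non-zero entries are such minors up to sign (by unit vectors if $r=0$). As $\rank\Lambda(F)\ge2$, one of them is a vector $\tp k\in\Lambda(F)\setminus\Q\tp m$ with $\norm{\tp k}_\infty\le\Delta$.

Since $h\tp k\in\ker(\kappa_F)$, there is $G\in U(F)$ with exponent vector $h\tp k$. For $N=(2d+1)h\norm{\tp k}_\infty$, Proposition~\ref{prop:group}(3) shows that $F^NG$ divides $F^{2N}$ in $\Int(D)$. It is not associated to a power of $F$, so we can take $j=2N$. The last assertion follows from $\log d!=d\log d+O(d)$.
\end{proof}

\section{Tightness of the bound}\label{sec:lower}

Over $\Z$, the estimate above is largest when about $\sqrt d$ primes each contribute about $\sqrt d$ equations with about $\sqrt d$ terms. We realize this situation by chaining together copies of an ill-conditioned matrix. Each prime supplies one row for many copies at once.

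\begin{fact}[Alon and V\~u~\cite{AV}]\label{fact:AV}
Let $\chi(s)$ be the largest absolute value of an entry of $A^{-1}$, where $A$ ranges over the $s\times s$ matrices with entries in $\{0,1\}$ that are invertible over $\Q$. Then $\chi(s)=s^{(1/2+o(1))s}$.
\end{fact}

We first construct the linear system. A \emph{family} will be a non-empty collection of at most $t$ pairwise disjoint $n$-element subsets of a set $I$. A vector $\tp k\in\Z^I$ is \emph{balanced} on a family if $\tp k(E)$ is the same for all its members $E$.

\begin{lemma}\label{lem:system}
Let $s,L\ge1$, $t\ge2$ and $n=s+1$. On a set $I$ with $1+Ls+nt$ elements, there are at most $2Ls/(t-1)+4n$ families such that the lattice of vectors which are balanced on all of them has rank two and contains $\tp1$. Moreover, each non-constant vector of this lattice has two entries which differ by at least $\chi(s)^L$.
\end{lemma}
\begin{proof}
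Let $I$ be the disjoint union of $\{(0,1)\}$, of $[L]\times[s]$, and of a set $Z=\{z_{u,i}\mid u\in\Z/t\Z,\ i\in[n]\}$ which will be used for padding.

We first take $2n$ partitions of $Z$ as families. The first consists of the sets $Z_u=\{z_{u,i}\mid i\in[n]\}$. For each $i\in[n]$, another one is obtained from the first by replacing $z_{u,i}$ by $z_{u+1,i}$ in every $Z_u$. For each $2\le i\le n$, another one is obtained from the first by exchanging $z_{0,i}$ and $z_{1,1}$. If $\tp k$ is balanced on these partitions, all their members have sum $\tp k(Z)/t$. Comparing with the first partition, we see that $\tp k$ takes the same value at $z_{u,i}$ and $z_{u+1,i}$, and at $z_{0,i}$ and $z_{1,1}$. So $\tp k$ is balanced on these families if and only if it takes a constant value $z$ on $Z$.

Let $A$ be a matrix attaining $\chi(s)$. After permuting rows and columns, we may assume $|(A^{-1})_{1,1}|=\chi(s)$. For $l\in[L]$ and $i\in[s]$, let $E_{l,i}$ consist of all $(l,i')$ with $A_{i,i'}=1$ and, if $i=1$, also of $(l-1,1)$. Then $|E_{l,i}|\le n$. For fixed $i$ and fixed parity of $l$, these sets are pairwise disjoint. Divide them into as few groups of at most $t-1$ sets as possible. Turn each group into a family by enlarging its members to size $n$ with elements of $Z$, keeping them disjoint, and adding one further $n$-element subset of $Z$ disjoint from them. This is possible since $|Z|=nt$. In total, it gives at most $2s(L/(t-1)+1)$ further families, so the asserted bound on their number holds.

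Let $\tp k$ have the constant value $z$ on $Z$, and set $\tp\eta=\tp k-z\tp1$. Then $\tp k$ is balanced on the new families if and only if $\tp\eta(E_{l,i})=0$ for all $l$ and $i$. With $\tp e_1$ denoting the first unit vector, this says that
\[
  A\,(\eta_{l,i})_{i\in[s]}=-\eta_{l-1,1}\,\tp e_1\qquad\text{for all }l\in[L].
\]
The rational solutions are thus freely parametrized by $z$ and $\eta_{0,1}$, and they satisfy $|\eta_{L,1}|=\chi(s)^L|\eta_{0,1}|$. If $\tp k$ is integral and non-constant, then $\eta_{0,1}$ is a non-zero integer, and $|k_{L,1}-z|\ge\chi(s)^L$.
\end{proof}

\thmexponent*
\begin{proof}
For each $\beta>\alpha$, the hypothesis of Proposition~\ref{prop:upper} holds with a suitable $C$. This gives the existence of $S_D(d)$ and the upper bound. For $\alpha=0$ there is nothing more to prove.

Let $0<\beta<\alpha$, and choose $0<\varepsilon<1$ with $\beta+2\varepsilon<\alpha$. For $d\in\N$, set $y=d^{1/(1+\beta)}$. We let $d$ tend to infinity through a sequence along which $\pi_D(y)=y^{\alpha+o(1)}$. Such a sequence exists because $\pi_D$ is monotone and the ratio of consecutive values of $y$ tends to $1$. If $\alpha$ is a limit, we take all $d$. Since $\pi_D(y^{1-\varepsilon})\le y^{\alpha(1-\varepsilon)+o(1)}$, there are eventually at least $y^{\beta+2\varepsilon}$ primes with
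\begin{equation}\label{eq:range}
  y^{1-\varepsilon}<\norm P\le y.
\end{equation}

Let $h$ be the class number, and let $n$ be the largest multiple of $h$ with $2y(n+1)\le d$. Set
\[
  s=n-1,\qquad t=\lfloor y^{1-\varepsilon}\rfloor,\qquad L=\lfloor(d-1-nt)/s\rfloor.
\]
Then $s\sim y^\beta/2$ and $nt=o(d)$, so that $Ls\sim d$. Apply Lemma~\ref{lem:system}. For large $d$, we have $y(n+1)\le d/2\le|I|\le d$, and the number of families is $O(y^{\beta+\varepsilon})$. We can therefore assign to the families distinct primes satisfying~\eqref{eq:range}.

For such a prime, $t<\norm P$ and $\norm P(n+1)\le|I|$. So its family extends to a partition of $I$ into $\norm P$ blocks in which all new blocks have more than $n$ elements. The sum of the divisors $nP$ is principal because $h\mid n$. Proposition~\ref{prop:split} now yields $F\in\Int(D)$ of degree $|I|\le d$ with $\cT(F)=\emptyset$ and $\tp m=\tp1$, such that $\Lambda(F)$ is the lattice of Lemma~\ref{lem:system}.

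Let $1\le j<\chi(s)^L$. By Proposition~\ref{prop:group}, a divisor of $F^j$ has an exponent vector $\tp k\in\Lambda(F)$ with $\tp0\le\tp k\le j\tp1$, and is determined by it up to a unit. By Lemma~\ref{lem:system}, $\tp k$ is constant. So $F^j$ factors trivially; in particular, $F$ is irreducible for large $d$. On the other hand, $\rank\Lambda(F)=2$, so $F$ is not absolutely irreducible by Theorem~\ref{thm:criterion}. Hence $S_D(d)\ge\chi(s)^L$, and Fact~\ref{fact:AV} gives
\[
  \log S_D(d)\ge\Bigl(\frac12+o(1)\Bigr)Ls\log s
  =\Bigl(\frac{\beta}{2(1+\beta)}+o(1)\Bigr)d\log d.
\]
Letting $\beta$ tend to $\alpha$ proves the lower bound. For the ring of integers of a number field, the class group is finite, and $\pi_D(y)\sim y/\log y$ by Landau's prime ideal theorem. So in this case $\alpha=1$, and it is a limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Agrawal, N.~Kayal, and N.~Saxena, \emph{PRIMES is in P}, Ann. of Math. (2) \textbf{160} (2004), 781--793.

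\bibitem{AV} N.~Alon and V.~H. V\~u, \emph{Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs}, J. Combin. Theory Ser. A \textbf{79} (1997), 133--160.

\bibitem{Am} Y.~Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.

\bibitem{An} G.~Angerm\"uller, \emph{Strong atoms in monadically Krull monoids}, Semigroup Forum \textbf{104} (2022).

\bibitem{ANR} A.~Antoniou, S.~Nakato, and R.~Rissner, \emph{Irreducible polynomials in $\Int(\Z)$}, ITM Web Conf. \textbf{20} (2018), 01004.

\bibitem{CC} P.-J. Cahen and J.-L. Chabert, \emph{Integer-valued polynomials}, Math. Surveys Monogr., vol.~48, Amer. Math. Soc., 1997.

\bibitem{CGHN} Y.~Cao, X.-S. Gao, Q.-L. Huang, and J.~Nie, \emph{Irreducibility testing of sparse polynomials over integers is NP-hard and probabilistic polynomial time}, arXiv:2610.37179.

\bibitem{CM} S.~T. Chapman and B.~A. McClain, \emph{Irreducible polynomials and full elasticity in rings of integer-valued polynomials}, J. Algebra \textbf{293} (2005), 595--610.

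\bibitem{DHJ} A.~Durand, M.~Hermann, and L.~Juban, \emph{On the complexity of recognizing the Hilbert basis of a linear Diophantine system}, Theoret. Comput. Sci. \textbf{270} (2002), 625--642.

\bibitem{FW} V.~Fadinger and D.~Windisch, \emph{Lengths of factorizations of integer-valued polynomials on Krull domains with prime elements}, arXiv:2308.14535.

\bibitem{Fr13} S.~Frisch, \emph{A construction of integer-valued polynomials with prescribed sets of lengths of factorizations}, Monatsh. Math. \textbf{171} (2013), 341--350.

\bibitem{FN} S.~Frisch and S.~Nakato, \emph{A graph-theoretic criterion for absolute irreducibility of integer-valued polynomials with square-free denominator}, Comm. Algebra \textbf{48} (2020), 3716--3723.

\bibitem{FNR19} S.~Frisch, S.~Nakato, and R.~Rissner, \emph{Sets of lengths of factorizations of integer-valued polynomials on Dedekind domains with finite residue fields}, J. Algebra \textbf{528} (2019), 231--249.

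\bibitem{FNR22} S.~Frisch, S.~Nakato, and R.~Rissner, \emph{Split absolutely irreducible integer-valued polynomials over discrete valuation domains}, J. Algebra \textbf{602} (2022), 247--277.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, W.~H. Freeman, 1979.

\bibitem{GH} A.~Geroldinger and F.~Halter-Koch, \emph{Non-unique factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric algorithms and combinatorial optimization}, Springer, 1988.

\bibitem{HNR} M.~Hiebler, S.~Nakato, and R.~Rissner, \emph{Characterizing absolutely irreducible integer-valued polynomials over discrete valuation domains}, arXiv:2211.15981.

\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

\bibitem{Na} S.~Nakato, \emph{Non-absolutely irreducible elements in the ring of integer-valued polynomials}, Comm. Algebra \textbf{48} (2020), 1789--1802.

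\bibitem{NR} S.~Nakato and R.~Rissner, \emph{Irreducible integer-valued polynomials with prescribed minimal power that factors non-uniquely}, arXiv:2405.16131.

\bibitem{Pe} G.~Peruginelli, \emph{Factorization of integer-valued polynomials with square-free denominator}, Comm. Algebra \textbf{43} (2015), 197--211.

\bibitem{Pr} D.~Prasad, \emph{Irreducibility of integer-valued polynomials I}, arXiv:2009.00344.

\bibitem{Re} A.~Reinhart, \emph{On monoids and domains whose monadic submonoids are Krull}, in: Commutative algebra, Springer, New York, 2014, 307--330.

\bibitem{RW} R.~Rissner and D.~Windisch, \emph{Absolute irreducibility of the binomial polynomials}, J. Algebra \textbf{578} (2021), 92--114.

\bibitem{St} L.~J. Stockmeyer, \emph{The polynomial-time hierarchy}, Theoret. Comput. Sci. \textbf{3} (1976), 1--22.

\end{thebibliography}

\end{document}
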